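\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the positivity threshold]
{The Ekeland--Nirenberg Variational Problem:\\
A Short Proof of the Positivity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Huang and Huang proved that the minimizer of
\[
\int_{\Rp^2}\bigl(u_{xy}^2+au_x^2+cu_y^2+du^2\bigr)\dd x\dd y,
\qquad a,c,d>0,
\]
subject to $u(0,0)=1$ is positive if $d\le ac$ and changes sign if $d>ac$.
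We give a short, self-contained proof. Positivity comes from a geometric
series. Sign change comes from the fact that the Fourier transform of a
nonnegative function is largest at the origin, used in one variable only.
No special function, branch cut, boundary-layer analysis or numerical
estimate enters this proof. As an extension, we show that for $d>ac$ the
minimizer changes sign infinitely often on every horizontal or vertical
half-line in the open quadrant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\Rp=[0,\infty)$, and let $E_2$ be the space of real functions $u$
on the quadrant such that $u,u_x,u_y,u_{xy}\in L^2(\Rp^2)$. These functions
have continuous representatives on the closed quadrant, to which all point
values refer. Given $a,c,d>0$, the problem is to minimize
\[
J_{a,c,d}(u)=\int_{\Rp^2}\bigl(u_{xy}^2+au_x^2+cu_y^2+du^2\bigr)\dd x\dd y
\]
among all $u\in E_2$ with $u(0,0)=1$.

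Problems of this kind come from the work of Bouchard, Ekeland and Touzi
\cite{BET}, where $u$ is a localizing function chosen to reduce the variance
of a Monte Carlo estimator. Ekeland and Nirenberg \cite{EN} showed that the
unique minimizer is smooth on the closed quadrant, and raised the question
of its positivity. Guo, Huang and Huang answered it for the family above by
studying the kernel
\begin{equation}\label{eq:kernel}
K_{a,c,d}(x,y)=\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty
\frac{\cos(x\xi)\cos(y\eta)}{\xi^2\eta^2+a\xi^2+c\eta^2+d}\dd\xi\dd\eta .
\end{equation}
Our purpose is to give a simpler proof of their main result
\cite[Theorem~1.1]{GHH}.

\begin{theorem}[Positivity threshold of Guo, Huang and Huang]\label{thm:main}
For $a,c,d>0$, denote the constrained minimizer of $J_{a,c,d}$ by
$u_{a,c,d}$. Each of these conditions implies the other two:
\begin{enumerate}[label=\textup{(\roman*)}]
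\item $u_{a,c,d}>0$ throughout $\Rp^2$;
\item $K_{a,c,d}>0$ throughout $\Rp^2$;
\item $d\le ac$.
\end{enumerate}
When $d>ac$, both functions take strictly positive and strictly negative
values.
\end{theorem}

\begin{remark}
The hard case in \cite{GHH} is $d>ac$. There the kernel is converted into an
integral along a branch cut. A limiting profile is then extracted on the
scale $y\asymp x^{-1/2}$, and certified numerical bounds show that this
profile is negative at one point. Section~\ref{sec:super} replaces all three
steps by a comparison of two values of an elementary function. We know of no
earlier proof of the theorem other than that of \cite{GHH}.
\end{remark}

The same elementary function yields an extension.

\begin{theorem}[Oscillation on every interior line]\label{thm:osc}
Suppose $d>ac$. For all $y>0$ and $R>0$, the function
$x\mapsto u_{a,c,d}(x,y)$ takes both signs on $[R,\infty)$. The same holds
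with the roles of $x$ and $y$ exchanged.
\end{theorem}

\textbf{Main idea.} Fix $y$ and take the Fourier transform of the kernel in
$x$ alone. As $y$ grows, the frequency $\xi$ decays like
$e^{-y\lambda(\xi)}$, where
\[
\lambda(\xi)^2=a+\frac{d-ac}{\xi^2+c}.
\]
If $d>ac$, the zero frequency decays fastest, so any other frequency
eventually exceeds it. This cannot happen for a nonnegative function. If
$d\le ac$, expanding in powers of $ac-d$ writes the kernel as a sum of
convolution powers of a positive exponential.

Several ingredients are borrowed. The reduction to the kernel and the
partial transform \eqref{eq:partial} are Propositions~2.4 and~2.7 of
\cite{GHH}; both are proved again here. Our geometric series is the one
underlying the Bessel--Laplace representation in that paper (compare the
proof of its Theorem~6.3), but we invert it directly. The bound by the zero
frequency is classical, as is its proof by Abel means
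\cite[Chapter~I, \S1]{SW}. Azerad, Bouharguane and Crouzet
\cite[Proposition~3]{ABC}, for example, use that bound to show that the
kernel of a nonlocal evolution equation has a negative part. What we add is
the observation that, on a horizontal slice, it detects the whole range
$d>ac$.

Section~\ref{sec:prelim} identifies the minimizer.
Sections~\ref{sec:sub} and~\ref{sec:super} treat the two sides of the
threshold and complete the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:osc}, on which that proof does not depend, establishes
Theorem~\ref{thm:osc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Fourier identities}
From now on we omit the subscripts from $J$ and $K$. For $n=1,2$ we
normalize the inverse Fourier transform as
\[
f^\vee(\mathbf x)=\frac1{\pi^n}\int_{\R^n}
e^{i\mathbf x\cdot\boldsymbol\xi}f(\boldsymbol\xi)\dd\boldsymbol\xi ,
\]
with the usual extension to $L^2$. The only explicit transform we need is
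the pair
\begin{equation}\label{eq:pair}
\int_\R e^{ix\xi}e^{-\Lambda|x|}\dd x=\frac{2\Lambda}{\xi^2+\Lambda^2},
\qquad
\frac1\pi\int_\R\frac{e^{ix\xi}}{\xi^2+\Lambda^2}\dd\xi
=\frac{e^{-\Lambda|x|}}{\Lambda}
\qquad(\Lambda>0).
\end{equation}
The first formula is a direct integration, and the second is its inversion.
Put
\[
W(\xi,\eta)=\xi^2\eta^2+a\xi^2+c\eta^2+d=(\xi^2+c)(\eta^2+a)+d-ac .
\]
Since $W\ge\min\{1,a,c,d\}(1+\xi^2)(1+\eta^2)$, we have $1/W\in L^1(\R^2)$.
Formula \eqref{eq:kernel} says that $K=(1/W)^\vee$. Thus $K$ is defined and
continuous on all of $\R^2$, it is even in each variable, and $K(0,0)>0$.

\subsection{The minimizer and the kernel}

\begin{proposition}[Identification of the minimizer]\label{prop:min}
The constrained problem has exactly one minimizer, namely $K/K(0,0)$.
\end{proposition}

\begin{proof}
For $u\in E_2$ let $U(x,y)=u(|x|,|y|)$. Recall that the even extension of
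$g\in H^1(0,\infty)$ lies in $H^1(\R)$ and has the odd extension of $g'$ as
its derivative. Apply this to $u$ on almost every horizontal line, and to
$u$ and $u_x$ on almost every vertical line. It shows that the weak
derivatives $U_x,U_y,U_{xy}$ are, up to sign, the reflections of
$u_x,u_y,u_{xy}$. Writing $U=f^\vee$, we get from Plancherel's theorem
\[
J(u)=\frac14\int_{\R^2}\bigl(U_{xy}^2+aU_x^2+cU_y^2+dU^2\bigr)
=\frac1{\pi^2}\int_{\R^2}W|f|^2 .
\]
By the Cauchy--Schwarz inequality $f\in L^1$, so $U$ is continuous, and
\[
u(0,0)^2=\Bigl|\frac1{\pi^2}\int_{\R^2}f\Bigr|^2
\le\Bigl(\frac1{\pi^2}\int_{\R^2}W|f|^2\Bigr)
\Bigl(\frac1{\pi^2}\int_{\R^2}\frac1W\Bigr)=J(u)\,K(0,0).
\]
This is an equality precisely when $f$ is a multiple of $1/W$, that is, when
$u$ is a multiple of $K$. Finally, $K|_{\Rp^2}$ belongs to $E_2$ by
Plancherel's theorem, because $\int W|1/W|^2<\infty$.
\end{proof}

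\section{A geometric series below the threshold}\label{sec:sub}

\begin{proposition}[Exponential lower bound]\label{prop:sub}
If $d\le ac$, then
\[
K(x,y)\ge G(x,y):=\frac{e^{-\sqrt c\,|x|-\sqrt a\,|y|}}{\sqrt{ac}}>0
\qquad\text{for all }(x,y)\in\R^2 .
\]
\end{proposition}

\begin{proof}
Let $P=(\xi^2+c)(\eta^2+a)$ and $\nu=ac-d$. Then $0\le\nu<ac\le P$, so
\[
\frac1W=\frac1{P-\nu}=\frac1P+\sum_{k=1}^\infty\frac{\nu^k}{P^{k+1}} .
\]
The terms are nonnegative and the sum is integrable, so we may transform
term by term at every point. By \eqref{eq:pair}, $(1/P)^\vee=G$. Products
become convolutions, and with our normalization
\[
K=G+\frac\nu4\,G*G+\Bigl(\frac\nu4\Bigr)^2G*G*G+\cdots\ \ge\ G. \qedhere
\]
\end{proof}

\section{The supercritical case}\label{sec:super}

\subsection{Comparison of two frequencies}

\begin{lemma}[The zero frequency dominates]\label{lem:zero}
Let $f$ be bounded, continuous and integrable on $\R$. If $f^\vee\ge0$, then
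$|f(\xi)|\le f(0)$ for all $\xi\in\R$.
\end{lemma}

\begin{proof}
For $\eps>0$, Fubini's theorem and \eqref{eq:pair} give
\[
\frac12\int_\R e^{-ix\xi}e^{-\eps|x|}f^\vee(x)\dd x
=\frac1\pi\int_\R\frac{\eps f(s)}{(s-\xi)^2+\eps^2}\dd s
=\frac1\pi\int_\R\frac{f(\xi+\eps t)}{1+t^2}\dd t .
\]
Since $f^\vee\ge0$, the modulus of the left side is at most its value at
$\xi=0$. The right side tends to $f(\xi)$ as $\eps\downarrow0$, by dominated
convergence.
\end{proof}

\begin{proposition}[Negative values on distant lines]\label{prop:super}
If $d>ac$, then for every sufficiently large $y$ there is $x\ge0$ with
$K(x,y)<0$.
\end{proposition}

\begin{proof}
Factor the symbol as
\begin{equation}\label{eq:lambda}
W=(\xi^2+c)\bigl(\eta^2+\lambda(\xi)^2\bigr),
\qquad
\lambda(\xi)=\sqrt{a+\frac{d-ac}{\xi^2+c}} .
\end{equation}
For $y\ge0$, integrating in $\eta$ by \eqref{eq:pair} gives
\begin{equation}\label{eq:partial}
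K(\,\cdot\,,y)=F_y^\vee,
\qquad
F_y(\xi)=\frac{e^{-y\lambda(\xi)}}{(\xi^2+c)\lambda(\xi)} .
\end{equation}
As $\lambda\ge\sqrt a$, the positive continuous function $F_y$ is bounded
and integrable. Because $d>ac$, we have $\lambda(0)>\lambda(1)$, and so
\begin{equation}\label{eq:ratio}
\frac{F_y(1)}{F_y(0)}
=\frac{c\,\lambda(0)}{(1+c)\,\lambda(1)}\,e^{y(\lambda(0)-\lambda(1))}>1
\end{equation}
for all large $y$. For such $y$, Lemma~\ref{lem:zero} shows that the real
even function $K(\,\cdot\,,y)$ has a negative value.
\end{proof}

\subsection{Proof of the threshold theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:min}, the minimizer is a positive multiple of $K$.
If $d\le ac$, then $K>0$ on $\Rp^2$ by Proposition~\ref{prop:sub}. If
$d>ac$, then $K$ is positive at the origin and, by
Proposition~\ref{prop:super}, negative somewhere in $\Rp^2$.
\end{proof}

\begin{remark}
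For the example $(a,c,d)=(1,1,5)$ of \cite{GHH}, the ratio in
\eqref{eq:ratio} equals $\sqrt{5/12}\,e^{(\sqrt5-\sqrt3)y}$. It exceeds $1$
for every $y\ge1$.
\end{remark}

\section{An extension: oscillation on every interior line}\label{sec:osc}

To reach small values of $y$, we evaluate $F_y$ at imaginary frequencies.
The argument is modelled on Landau's theorem about Laplace transforms of
functions of one sign \cite[Chapter~II, \S5]{Widder}.

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Since $K_{a,c,d}(x,y)=K_{c,a,d}(y,x)$, it suffices to treat horizontal
lines. Fix $y>0$ and let $k=K(\,\cdot\,,y)$.

For $z=\xi+it$ in the strip $|t|<\sqrt c$ we have
$\operatorname{Re}(z^2+c)=\xi^2+c-t^2>0$. Hence the radicand in
\eqref{eq:lambda} has real part greater than $a$. With the principal square
root, $F_y$ is therefore holomorphic in the strip, and
\[
|F_y(\xi+it)|\le\frac1{\sqrt a\,(\xi^2+c-t^2)} .
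\]
Moving the line of integration in $k=F_y^\vee$ to $\R+it$ shows that
$k(x)=O(e^{-tx})$ as $x\to+\infty$, for each $0<t<\sqrt c$. Thus
$F_y(z)=\int_0^\infty k(x)\cos(xz)\dd x$, first for real $z$ by Fourier
inversion, and then in the strip by analytic continuation. For
$0\le t<\sqrt c$, taking $z=it$ gives
\[
M(t):=\int_0^\infty k(x)\cosh(tx)\dd x
=\frac{\exp\bigl(-y\sqrt{(d-at^2)/(c-t^2)}\,\bigr)}
{\sqrt{(c-t^2)(d-at^2)}} .
\]
Put $\delta=\sqrt c-t$. Since $y>0$ and $d-at^2\ge d-ac>0$, each derivative
of the right side is $O(\delta^{-N}e^{-\gamma/\sqrt\delta})$ for some
$N,\gamma>0$. Consequently
\begin{equation}\label{eq:flat}
\lim_{t\uparrow\sqrt c}M^{(j)}(t)=0\qquad(j=0,1,2,\dots).
\end{equation}

Suppose that $k\ge0$ on $[R,\infty)$, or that $k\le0$ there, and set
$h(x)=k(x)\cosh(\sqrt c\,x)$. Let $t\uparrow\sqrt c$ in
\[
M^{(2j)}(t)=\int_0^\infty x^{2j}k(x)\cosh(tx)\dd x,
\]
using uniform convergence on $[0,R]$ and monotone convergence on
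$[R,\infty)$. By \eqref{eq:flat},
$\int_R^\infty x^{2j}|h|=\bigl|\int_0^Rx^{2j}h\bigr|$. Therefore
\[
\int_R^\infty|h(x)|\dd x\le\int_0^R(x/R)^{2j}|h(x)|\dd x\longrightarrow0
\qquad(j\to\infty),
\]
and $k$ vanishes on $[R,\infty)$. The integral defining $M$ is then an
entire function of $t$, and \eqref{eq:flat} forces $M\equiv0$. This
contradicts $M(0)>0$. So $k$ takes both signs on $[R,\infty)$, and by
Proposition~\ref{prop:min} so does $u_{a,c,d}(\,\cdot\,,y)$.
\end{proof}

\begin{remark}
The hypothesis $y>0$ cannot be dropped, since $K$ is positive on both axes
for all parameters \cite[Proposition~3.5]{GHH}. The boundary-layer analysis
of \cite{GHH} gives complementary information that we do not recover: it
locates negative values along explicit curves $y=C/\sqrt x$.
\end{remark}

\end{document}
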